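# How to measure the linear polarization of gluons in heavy-quark pair leptoproduction without soft or hard radiative corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efremov, Ivanov and Teryaev [1–3] related the azimuthal asymmetries and the Callan–Gross ratio in $lN\to l'Q\bar QX$ to the linear polarization of gluons. Their relations hold at leading order and are modified by soft gluons and by hard loops. Starting from leading-power TMD factorization, we derive relations from which both effects drop out. We show that parity and charge conjugation forbid a longitudinal photon to produce a symmetric pair, $z=1/2$, from a gluon polarized normal to the production plane. As a result, three Fourier-weighted values of the Callan–Gross ratio give the ratio of $h_1^{\perp g}$ to $f_1^g$ in impact-parameter space, to all orders in $\alpha_s$ and for any quark mass. No hard coefficient, soft function or Sudakov factor enters. The $\cos2\varphi$ asymmetry gives the same ratio at a single beam energy, exactly in the massless limit and up to $O(\alpha_s^2)$ otherwise. We also find the exact leading-order maximum of the $\cos\varphi$ asymmetry for any gluon polarization.

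## 1 Introduction

The transverse momentum dependent (TMD) distribution $h_1^{\perp g}$, introduced in Ref. [4], describes linearly polarized gluons in an unpolarized nucleon. It has not been measured. Heavy-quark pair leptoproduction was proposed for this purpose in Refs. [5, 6].

In Refs. [1–3], the leading order (LO) predictions were expressed through the degree of polarization $r=\vec k_T^{\,2}h_1^{\perp g}/(2m_N^2f_1^g)$. The central result concerns the azimuth $\varphi$ between the lepton and heavy-quark planes:

$$A_{\cos2\varphi}=\frac{1+r}{3-r}\qquad\text{at}\quad z=\tfrac12,\quad K_\perp^2=m^2+\tfrac14Q^2,\quad y\ll1. \tag{1}$$

Two effects modify Eq. (1). First, soft gluons contribute to the transverse momentum of the pair [7–10]. Their emission is anisotropic and imitates $h_1^{\perp g}$ [11], and it has a nonperturbative part. Second, the hard coefficients receive loop corrections. These were calculated at one loop for heavy quarks in Ref. [8] and for small-$x$ dijets in Ref. [12].

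Several remedies for the first effect are known. Nucleon energy correlators avoid soft radiation, but they measure a different matrix element [13]. The closest work to ours is that of Lin and Zhou [14]. They suppress the radiation with a new recoil variable, and they note that its anisotropic part cancels between the longitudinal and transverse $\cos 2\phi$ moments. This cancellation is obtained for one emission. The remaining difference contains the Sudakov factor and Born-level hard coefficients.

In the present paper, we remove both effects to all orders. The soft factor is cancelled by weighting events with plane waves. This adapts the Bessel weighting of Ref. [15] to a soft function that depends on direction. The hard coefficients are then eliminated by a selection rule. It is known that a longitudinal photon analyzes the gluon polarization perfectly at Born level [3, 6]. We show that at $z=1/2$ this property is exact. To our knowledge, this fact and the resulting Eqs. (17), (19), (20) and (22) are new.

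## 2 Production cross section

We consider the reaction

$$l(\ell)+N(P)\to l'(\ell-q)+Q(p_Q)+\bar Q(p_{\bar Q})+X \tag{2}$$

with unpolarized beams and one-photon exchange. Besides the Bjorken variables $x$, $y$ and $Q^2$, we use

$$\vec K_\perp=\tfrac12(\vec p_{Q\perp}-\vec p_{\bar Q\perp}),\qquad \vec q_T=\vec p_{Q\perp}+\vec p_{\bar Q\perp},\qquad z=\frac{p_Q\cdot P}{(p_Q+p_{\bar Q})\cdot P},\qquad \epsilon=\frac{2(1-y)}{1+(1-y)^2}.$$

For $q_T\ll K_\perp$, the gluon momentum fraction is $\zeta=x\,[1+(m^2+K_\perp^2)/(z(1-z)Q^2)]$, where $m$ is the quark mass.

Let axis 3 point along the photon and axis 1 along $\vec K_\perp$, so that axis 2 is normal to the production plane. We always refer $\vec q_T$ to these axes. The dependence on the azimuth $\varphi$ of $\vec K_\perp$ is then fixed by the leptonic tensor:

$$d\sigma\propto W_T+\epsilon W_L+\frac{\epsilon}{2}(W_1-W_2)\cos2\varphi+\sqrt{\frac{\epsilon(1+\epsilon)}2}\,W_I\cos\varphi+(\sin\varphi,\ \sin2\varphi\ \text{terms}). \tag{3}$$

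Here $W_1$, $W_2$ and $W_L$ describe photons polarized along axis 1, along axis 2 and longitudinally, and $W_T=(W_1+W_2)/2$.

The gluon correlator [4] and its Fourier transform are

$$\Phi^{ij}(\vec k_T)=\frac{f_1^g}{2}\Big[\delta^{ij}+r\,(2\hat k^i\hat k^j-\delta^{ij})\Big],\qquad \tilde\Phi^{ij}(\vec b)=\frac{\tilde f}{2}\Big[\delta^{ij}-\rho\,(2\hat b^i\hat b^j-\delta^{ij})\Big], \tag{4}$$

where $i,j=1,2$, hats denote unit vectors, and

$$\tilde f=\int d^2k_T\,J_0(bk_T)\,f_1^g,\qquad \rho(\zeta,b)=\frac1{\tilde f}\int d^2k_T\,J_2(bk_T)\,\frac{\vec k_T^{\,2}}{2m_N^2}\,h_1^{\perp g}. \tag{5}$$

Our aim is to measure $\rho$, the impact-parameter counterpart of $r$. Both distributions have the same multiplicative evolution in $b$ space [16], so $\rho$ is independent of the renormalization and rapidity scales. Given $f_1^g$, it determines $h_1^{\perp g}$ by an inverse Hankel transform.

Our input is the leading-power TMD factorization formula

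$$\int d^2q_T\,e^{i\vec b\cdot\vec q_T}\,W_a=S(\vec b)\sum_{i,j}\langle M_{aj}|M_{ai}\rangle\,\tilde\Phi^{ij}(\vec b),\qquad a=1,2,L. \tag{6}$$

The vector $|M_{ai}\rangle$ in the spin space of the pair is the hard amplitude for $\gamma^*_a\,g_i\to Q\bar Q$. It includes all loops, with infrared poles removed by a spin-independent factor, and it does not depend on $\vec b$. The soft function $S$ is built from Wilson lines and does not depend on any polarization. It is a scalar function because the amplitude has a single color structure. We assume nothing about its dependence on the length or direction of $\vec b$.

For massive quarks, this factorization was demonstrated at one loop in Ref. [7], and with $h_1^{\perp g}$ and the lepton azimuth in Ref. [8]. Its all-order structure is given in Ref. [9] for hadroproduction. For $K_\perp\gg m$, it holds with a massless hard amplitude and further scalar factors, which we include in $S$ [10]. We call this regime the massless limit. We do not prove Eq. (6). Below, "exact" means exact within it, that is, up to powers of $1/b$ and $\Lambda_{\rm QCD}$ over the hard scales.

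We denote $H_{ai}=\langle M_{ai}|M_{ai}\rangle\ge0$ and introduce

$$u=2z-1,\qquad \bar Q^2=z(1-z)Q^2+m^2,\qquad \nu=\frac{m^2}{\bar Q^2},\qquad c=\frac{K_\perp^2-\bar Q^2}{K_\perp^2+\bar Q^2},\qquad s=\frac{2K_\perp\bar Q}{K_\perp^2+\bar Q^2},$$

so that $c^2+s^2=1$. References [1, 2] take $\vec q_T\perp\vec K_\perp$, for which the LO cross section is

$$W_a\propto H_{a1}(1-r)+H_{a2}(1+r),\qquad W_I\propto2(1-r)\,u\,s\,c\,\sqrt{(1-u^2)(1-\nu)}. \tag{7}$$

Setting $r=\mp1$ in Eqs. (13) and (16) of Ref. [2] gives the Born values, up to a common factor:

$$\begin{aligned}
H_{11}&=u^2c^2+\nu s^2,&\quad H_{21}&=c^2+\nu s^2,&\quad H_{L1}&=(1-u^2)(1-\nu)s^2,\\
H_{12}&=1,& H_{22}&=u^2,& H_{L2}&=0.
\end{aligned} \tag{8}$$

Orders in $\alpha_s$ are counted relative to this normalization.

## 3 Selection rule

Let us find which amplitudes are allowed beyond the Born level. In the rest frame of the pair, $z=(1+v\cos\Theta)/2$, where $v$ is the quark velocity and $\Theta$ its polar angle. Thus at $z=1/2$ the quark momentum $\vec p$ lies along axis 1.

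A gluon of color $A$ produces the states

$$|\vec p,\chi\rangle=T^A_{kl}\,\chi_{\sigma\sigma'}\,a^\dagger_{k\sigma}(\vec p)\,d^\dagger_{l\sigma'}(-\vec p)\,|0\rangle,$$

where $a^\dagger$ and $d^\dagger$ create a quark and an antiquark with canonical spins. As a spin basis we take the singlet $\chi_0$ and the Cartesian triplet $\chi_1,\chi_2,\chi_3$. The triplet rotates as a vector, and $\chi_n$ has zero spin projection on axis $n$. We choose Gell-Mann generators, for which $(T^A)^{\rm T}=\eta_AT^A$ with $\eta_A=\pm1$.

Quark and antiquark have opposite intrinsic parities. Charge conjugation exchanges $a^\dagger$ and $d^\dagger$, and restoring their order gives a minus sign and transposes $T^A$ and $\chi$. Therefore

$$\mathsf P|\vec p,\chi\rangle=-|{-\vec p},\chi\rangle,\qquad \mathsf C|\vec p,\chi_0\rangle=\eta_A|{-\vec p},\chi_0\rangle,\qquad \mathsf C|\vec p,\chi_n\rangle=-\eta_A|{-\vec p},\chi_n\rangle. \tag{9}$$

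Under $\mathsf C$, the photon acquires the factor $-1$ and the gluon the factor $-\eta_A$. The sign $\eta_A$ is thus common to the initial and final states, and we drop it. Let $\mathsf R_n$ be the rotation by $\pi$ about axis $n$. We use two symmetries.

The first is the reflection in the production plane, $\mathsf Y=\mathsf P\mathsf R_2$, familiar from the theorems of Bohr and Stichel [17]. It preserves all momenta at any $z$. The initial state acquires a factor $-1$ for each boson polarized along axis 2. By Eq. (9), the final state has $\mathsf Y=-1$ for $\chi_0,\chi_2$ and $\mathsf Y=+1$ for $\chi_1,\chi_3$.

The second is $\mathsf G=\mathsf C\mathsf R_3$, used in the spirit of Yang's two-photon selection rules [18]. At $z=1/2$ both factors reverse $\vec p$, so $\mathsf G$ preserves all momenta. The rotation reverses transverse polarization vectors and leaves the longitudinal one unchanged. Hence the initial state has $\mathsf G=+1$ for a transverse photon and $\mathsf G=-1$ for a longitudinal one. By Eq. (9), the final state has $\mathsf G=+1$ for $\chi_0,\chi_1,\chi_2$ and $\mathsf G=-1$ for $\chi_3$.

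Both symmetries hold at every order of QCD and survive the spin-independent infrared subtraction. Matching the eigenvalues at $z=1/2$ gives:

| Amplitude | $\mathsf Y$ | $\mathsf G$ | Allowed spin states |
|---|---|---|---|
| $M_{11},\ M_{22}$ | $+$ | $+$ | $\chi_1$ |
| $M_{12},\ M_{21}$ | $-$ | $+$ | $\chi_0,\ \chi_2$ |
| $M_{L1}$ | $+$ | $-$ | $\chi_3$ |
| $M_{L2}$ | $-$ | $-$ | none |

No state of the pair has $\mathsf Y=\mathsf G=-1$. We conclude that, to all orders and for any $m$, $K_\perp$ and $Q^2$,

$$H_{L2}=0\qquad(z=\tfrac12). \tag{10}$$

In the state $\chi_1$, the quark and antiquark have equal helicities. For $m=0$, the open quark line conserves chirality in every diagram and produces opposite helicities only. So, again to all orders,

$$H_{11}=H_{22}=0\qquad(z=\tfrac12,\ m=0). \tag{11}$$

The Born values (8) obey both rules.

Finally, $|M_{a1}\rangle$ and $|M_{a2}\rangle$ have opposite $\mathsf Y$ and are therefore orthogonal at any $z$. Only the terms $i=j$ survive in Eq. (6). Let $\theta$ be the angle between $\vec b$ and $\vec K_\perp$. Since $\tilde\Phi^{ij}$ is even in $\vec b$, we obtain

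$$\tilde W_a\equiv\int d^2q_T\cos(\vec b\cdot\vec q_T)\,W_a=\Sigma(b,\theta)\,\big[H_{a1}(1-\xi)+H_{a2}(1+\xi)\big],\qquad \xi=\rho\cos2\theta, \tag{12}$$

where $\Sigma=\tilde f\,[S(\vec b)+S(-\vec b)]/4$. All soft and Sudakov effects, perturbative or not, are contained in the common factor $\Sigma$. We work at values of $\vec b$ where $\Sigma\ne0$.

## 4 Azimuthal $\cos2\varphi$ asymmetry

We define the weighted asymmetry

$$\tilde A(\theta)=\frac2\epsilon\,\frac{\langle\cos2\varphi\,\cos(\vec b\cdot\vec q_T)\rangle}{\langle\cos(\vec b\cdot\vec q_T)\rangle}=\frac{\tilde W_1-\tilde W_2}{\tilde W_1+\tilde W_2+2\epsilon\tilde W_L}. \tag{13}$$

The averages run over $\varphi$ and $\vec q_T$ at fixed $x,y,z,K_\perp$. In each event, $\vec b$ is placed at the chosen angle $\theta$ to $\vec K_\perp$. The factor $\Sigma$ cancels in Eq. (13). It would not cancel between Bessel-weighted moments, because they integrate over $\theta$ before the ratio is taken.

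Let us first keep the hard amplitude at Born level. In the kinematics of Eq. (1), $u=c=0$ and $\epsilon=1$, and Eqs. (8) and (12) give

$$\tilde A(\theta)=\frac{1+\rho\cos2\theta}{3-\rho\cos2\theta}. \tag{14}$$

Thus Eq. (1) survives any number of soft emissions, provided that the asymmetry is weighted and $r$ is replaced by $\rho\cos2\theta$.

Let us now include the hard loops. By Eq. (12), any ratio of two linear combinations of the $\tilde W_a$ has the form

$$F(\theta)=\frac{\alpha_1(1-\xi)+\alpha_2(1+\xi)}{\beta_1(1-\xi)+\beta_2(1+\xi)},$$

with coefficients independent of $\vec b$. Subtracting the value at $\xi=0$, we find

$$F(\theta)-F(\tfrac\pi4)=\frac{D\,\xi}{1-\kappa\xi},\qquad D=\frac{2(\alpha_2\beta_1-\alpha_1\beta_2)}{(\beta_1+\beta_2)^2},\qquad \kappa=\frac{\beta_1-\beta_2}{\beta_1+\beta_2}. \tag{15}$$

Suppose that $D\ne0$. Then $F$ is independent of $\theta$ if and only if $\rho=0$. Otherwise, we evaluate Eq. (15) at $\theta=0$ and $\pi/2$, where $\xi=\pm\rho$. The sum of the two values is $2D\kappa\rho^2/(1-\kappa^2\rho^2)$, and their difference is $2D\rho/(1-\kappa^2\rho^2)$. Hence

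$$\mathcal P[F]\equiv\frac{F(0)-2F(\pi/4)+F(\pi/2)}{F(0)-F(\pi/2)}=\kappa\,\rho, \tag{16}$$

where the case $\kappa\rho=\pm1$ is understood as a limit. The hard coefficients now enter only through $\kappa$, and $\kappa=1$ whenever $\beta_2=0$.

We apply this to

$$F=\frac1{1-\tilde A}=\frac{\tilde W_T+\epsilon\tilde W_L}{\tilde W_2+\epsilon\tilde W_L},\qquad \beta_i=H_{2i}+\epsilon H_{Li}.$$

At $z=1/2$, the Born values are $\epsilon\le\beta_1\le1$, $\beta_2=0$ and $\alpha_2=1/2$, so $D\neq0$. Using the selection rule (10), we arrive at

$$\boxed{\ \mathcal P\!\left[\frac1{1-\tilde A}\right]=(1-\delta)\,\rho(\zeta,b),\qquad \delta=\frac{2H_{22}}{H_{21}+\epsilon H_{L1}+H_{22}}\qquad(z=\tfrac12).\ } \tag{17}$$

For $m=0$, Eq. (11) gives $H_{22}=0$. For $m\ne0$, Eq. (8) shows that the amplitude $M_{22}$ vanishes at Born level when $u=0$. It then has no interference term at one loop, and $H_{22}$ starts with the square of the one-loop amplitude. Therefore

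$$\delta=0\ \text{ to all orders in the massless limit},\qquad 0\le\delta=O(\alpha_s^2)\ \text{ for any } m. \tag{18}$$

Equation (17) requires one beam energy and holds for all $y<1$, $K_\perp$ and $Q^2$. It has no next-to-leading order (NLO) correction. The remaining correction does not depend on $b$ or on the target, and it can only reduce the modulus of the left-hand side. The measurement thus gives the $b$ dependence of $\rho$ exactly, together with an exact lower bound on $|\rho|$.

As an example, for $\rho=1/2$ Eq. (14) gives $\tilde A=3/5,\ 1/3,\ 1/7$ at $\theta=0,\ \pi/4,\ \pi/2$. Then $F=5/2,\ 3/2,\ 7/6$ and $\mathcal P=1/2$. Hard loops may shift each asymmetry at $O(\alpha_s)$, but the shifts cancel in $\mathcal P$.

The numerator of $\mathcal P$ is quadratic in $\rho$, which is unfavorable if the polarization is small. In the massless limit there is also a linear relation. At $z=1/2$, Eqs. (10)–(13) give

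$$\frac{\tilde A}{1-\tilde A}=\frac{H_{12}}{2\beta_1}\left[\frac{1+\xi}{1-\xi}-\tau\right],\qquad \tau=\frac{H_{21}}{H_{12}}.$$

At $K_\perp=Q/2$ we have $c=\nu=0$, so $M_{21}$ vanishes at Born level and $\tau=O(\alpha_s^2)$. Dividing the difference of the values at $\theta=0$ and $\pi/4$ by their sum, we find

$$\frac{\tilde A(0)-\tilde A(\pi/4)}{\tilde A(0)+\tilde A(\pi/4)-2\tilde A(0)\tilde A(\pi/4)}=\frac{\rho}{1-\tau(1-\rho)}=\rho\,\big[1+O(\alpha_s^2)\big]. \tag{19}$$

This holds at the kinematic point of Eq. (1) for $Q^2\gg m^2$, with no restriction to small $y$.

## 5 Callan–Gross ratio

With two beam energies, $\tilde W_L$ and $\tilde W_T$ can be separated at fixed $x$ and $Q^2$. The correction $\delta$ can then be removed for massive quarks as well. Let $\tilde R=\tilde W_L/\tilde W_T$ be the weighted version of the ratio studied at LO in Ref. [3].

For $F=1/\tilde R$ we have $\beta_i=H_{Li}$. At $z=1/2$, Eq. (10) gives $\beta_2=0$ and hence $\kappa=1$. Also $D=(H_{12}+H_{22})/H_{L1}\ne0$. Equation (16) becomes

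$$\boxed{\ \rho(\zeta,b)=\frac{\tilde R^{-1}(0)-2\tilde R^{-1}(\pi/4)+\tilde R^{-1}(\pi/2)}{\tilde R^{-1}(0)-\tilde R^{-1}(\pi/2)}\qquad(z=\tfrac12).\ } \tag{20}$$

This is our main result. It holds to all orders in $\alpha_s$ for any $m$, $K_\perp$ and $Q^2$, and its right-hand side contains measured quantities only.

The relation is stable when $z$ moves away from $1/2$. By Eq. (8), $M_{L2}$ vanishes at Born level for all $z$. Its loop corrections are smooth in the scattering angle and vanish at $u=0$. So $M_{L2}=O(\alpha_su)$, and

$$\mathcal P[1/\tilde R]=\left(1-\frac{2H_{L2}}{H_{L1}+H_{L2}}\right)\rho=\rho\,\Big[1-O\big(\alpha_s^2(2z-1)^2\big)\Big]. \tag{21}$$

In particular, Eq. (20) has no NLO correction at any $z$.

In the massless limit, the separation also makes the linear relation exact. Equations (10)–(12) show that at $z=1/2$ the ratio $\tilde R_1=\tilde W_L/\tilde W_1$ equals $(H_{L1}/H_{12})(1-\xi)/(1+\xi)$. Therefore, to all orders and for any $K_\perp/Q$,

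$$\rho(\zeta,b)=\frac{\tilde R_1(\pi/4)-\tilde R_1(0)}{\tilde R_1(\pi/4)+\tilde R_1(0)}. \tag{22}$$

The same data can test the input (6). Three angles fix the whole curve (15), so every further angle is a prediction. In addition, the extracted $\rho$ must not depend on $K_\perp$, on $Q^2$ or on the quark flavor at fixed $\zeta$ and $b$.

## 6 Azimuthal $\cos\varphi$ asymmetry

The $\cos\varphi$ asymmetry vanishes at $z=1/2$, and here we only complete its LO analysis. In Refs. [1, 2], its $r$ dependence was evaluated at the point that is optimal for $r=0$. We maximize $A_{\cos\varphi}=W_I/(W_T+\epsilon W_L)$ over $z$, $K_\perp$ and $m^2/Q^2$ for each $|r|\le1$ and $\epsilon>0$. The result is

$$\sup|A_{\cos\varphi}|=\frac{1-r}{\sqrt{1+r}+\sqrt{1+r+2\epsilon(1-r)}}\ \xrightarrow{\ y\to0\ }\ \frac{\sqrt{3-r}-\sqrt{1+r}}2. \tag{23}$$

To derive it, put $w_\pm=1\pm r$. By Eqs. (7) and (8), the denominator of the asymmetry is $Uc^2+Vs^2$, with

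$$U=1+u^2,\qquad V=\tfrac12w_+(1+u^2)+w_-\big[\nu+\epsilon(1-u^2)(1-\nu)\big].$$

We use $Uc^2+Vs^2\ge2\sqrt{UV}\,|sc|$ and note that $V/(1-\nu)$ increases with $\nu$. With $t=(1-u^2)/(1+u^2)$, this gives

$$A_{\cos\varphi}^2\le\frac{w_-^2u^2(1-u^2)(1-\nu)}{UV}\le w_-^2\left[\frac{w_+}{t}+\frac{w_++2\epsilon w_-}{1-t}\right]^{-1}.$$

By the Cauchy–Schwarz inequality, the bracket is at least $(\sqrt{w_+}+\sqrt{w_++2\epsilon w_-})^2$, which proves the upper bound in Eq. (23). All three inequalities are saturated for

$$\frac{c^2}{s^2}=\frac VU,\qquad \nu\to0,\qquad t\to\frac{\sqrt{w_+}}{\sqrt{w_+}+\sqrt{w_++2\epsilon w_-}}.$$

These conditions can be met by choosing $K_\perp$, $m^2/Q^2$ and $z$, so the bound is sharp.

For $r=0$ and $y\to0$, we recover the value $(\sqrt3-1)/2$ at $z\simeq0.841$ and $0.159$ found in Refs. [1, 2]. For $r\to-1$, Eq. (23) tends to 1, the endpoint value noted in Ref. [2], while the fixed-point formula of Ref. [1] gives 0.793. If $\vec q_T$ makes an arbitrary angle $\psi$ with $\vec K_\perp$, Eq. (23) holds with $r$ replaced by $-r\cos2\psi$.

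## 7 Conclusion

Within leading-power TMD factorization, the linear polarization of gluons can be determined from heavy-quark pair leptoproduction without calculating any radiative correction. First, plane-wave weights cancel the soft and Sudakov factors. Second, comparing three directions of the weight eliminates all hard coefficients except one analyzing power. Third, parity and charge conjugation set this analyzing power to unity for longitudinal photons at $z=1/2$. The LO relation (1) is thereby replaced by the all-order relation (20). At a single beam energy one can use Eq. (17), which is exact in the massless limit and accurate through NLO for any mass.

We have not estimated the power corrections, the coefficient of the $O(\alpha_s^2)$ term $\delta$, or the effects of finite bins and acceptance. These, together with the available statistics, will determine the precision that can be reached at the EIC and LHeC.

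## References

[1] N. Ya. Ivanov, A. V. Efremov, O. V. Teryaev, arXiv:1812.00393.

[2] A. V. Efremov, N. Ya. Ivanov, O. V. Teryaev, Phys. Lett. B **777**, 435 (2018), arXiv:1711.05221.

[3] A. V. Efremov, N. Ya. Ivanov, O. V. Teryaev, Phys. Lett. B **780**, 303 (2018), arXiv:1801.03398.

[4] P. J. Mulders, J. Rodrigues, Phys. Rev. D **63**, 094021 (2001).

[5] D. Boer, S. J. Brodsky, P. J. Mulders, C. Pisano, Phys. Rev. Lett. **106**, 132001 (2011).

[6] C. Pisano, D. Boer, S. J. Brodsky, M. G. A. Buffing, P. J. Mulders, JHEP **10**, 024 (2013), arXiv:1307.3417.

[7] R. Zhu, P. Sun, F. Yuan, arXiv:1309.0780.

[8] G.-P. Zhang, arXiv:1709.08970.

[9] S. Catani, M. Grazzini, A. Torre, Nucl. Phys. B **890**, 518 (2014), arXiv:1408.4564.

[10] R. F. del Castillo, M. G. Echevarria, Y. Makris, I. Scimemi, JHEP **01**, 088 (2021), arXiv:2008.07531.

[11] Y. Hatta, B.-W. Xiao, F. Yuan, J. Zhou, Phys. Rev. D **104**, 054037 (2021), arXiv:2106.05307.

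[12] P. Caucal, F. Salazar, B. Schenke, T. Stebel, R. Venugopalan, Phys. Rev. Lett. **132**, 081902 (2024), arXiv:2308.00022.

[13] X. L. Li, X. Liu, F. Yuan, H. X. Zhu, Phys. Rev. D **108**, L091502 (2023), arXiv:2308.10942.

[14] S. Lin, J. Zhou, arXiv:2609.02280.

[15] D. Boer, L. Gamberg, B. Musch, A. Prokudin, JHEP **10**, 021 (2011), arXiv:1107.5294.

[16] M. G. Echevarria, T. Kasemets, P. J. Mulders, C. Pisano, JHEP **07**, 158 (2015), arXiv:1502.05354.

[17] A. Bohr, Nucl. Phys. **10**, 486 (1959); P. Stichel, Z. Phys. **180**, 170 (1964).

[18] C. N. Yang, Phys. Rev. **77**, 242 (1950).
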